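\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\cR}{\mathcal R}
\newcommand{\BD}{\mathbb{BD}}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the sublinear bound for first passage percolation on the exponential of branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each vertex $z$ of an $N\times N$ box the weight $\e^{\gamma\cR^N_z}$, where $\cR^N$ is a Gaussian branching random walk. Ding and Goswami proved that for small $\gamma>0$ the lightest left-right crossing has expected weight $O(N^{1-\gamma^2/10})$. We give a short, self-contained proof, which yields the stronger bound $3N^{1-\gamma^{4/3}/1000}$.
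\end{abstract}

\section{Introduction}

For $j\ge0$, partition $\Z^2$ into the dyadic boxes $\{0,\dots,2^j-1\}^2+2^jv$, $v\in\Z^2$. Call this partition $\BD_j$, and write $\BD_j(z)$ for its box containing $z$. Attach independent standard Gaussian variables $a_B$ to all boxes $B$ of all \emph{levels} $j\ge 0$. For $N=2^n$, the \emph{branching random walk} (BRW) is the field
\[
\cR^N_z=\sum_{j=0}^{n-1}a_{\BD_j(z)},\qquad z\in\Z^2 .
\]
In particular $\cR^1\equiv0$. A \emph{crossing} of $V_N=\{0,\dots,N-1\}^2$ is a nearest-neighbor path in $V_N$ from its leftmost column to its rightmost column. For $\gamma>0$, the first passage percolation (FPP) distance across $V_N$ is
\[
D_{\gamma,LR}(V_N)=\min_{\pi}\sum_{z\in\pi}\e^{\gamma\cR^N_z},
\]
where $\pi$ ranges over all crossings.

\begin{theorem}\label{thm-main}
For all $0<\gamma\le10^{-6}$ and all $N=2^n$,
\[
\E D_{\gamma,LR}(V_N)\le 3N^{1-\gamma^{4/3}/1000}\le 3N^{1-\gamma^2/10}.
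\]
\end{theorem}

\begin{remark}
The bound $O(N^{1-\gamma^2/10})$ for small $\gamma$ is the main theorem of Ding and Goswami \cite{DG17}. They also observe that such estimates extend to the distance between two given vertices. Ours does too; see Remark~\ref{rem-points}.
\end{remark}

\subsection{Background and earlier work}

A straight crossing has expected weight $N^{1+\gamma^2/(2\log2)}$, so the theorem requires paths that exploit the field at many scales. In \cite{DG17} such paths are built by induction on the scale, following a scheme from fractal percolation \cite{CCD88}. They switch between two horizontal layers along vertical connectors. The resulting gain and loss per scale are both of order $\gamma^2$, so the constants have to be compared. This is done using a special representation of the BRW and a theorem of Dunlap on the regularized total variation of Brownian motion.

The closest work to ours is the sequel \cite{DG19}, which treats the Gaussian free field and obtains the exponent $1-c\gamma^{4/3}/\log\gamma^{-1}$. There Ding and Goswami observe that sloped connectors are much cheaper than vertical ones, and that the right slope is of order $\gamma^{2/3}$. We take this observation from them, together with the inductive framework of \cite{DG17}. We also use the device of bending each side of a polygon or leaving it straight according to the sign of a Gaussian sum. It appears in the work of Ding and Wirth \cite{DW} on greedy lattice animals, and is related to the construction of Leighton and Shor \cite{LS89} for grid matching.

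For the free field there are further bounds, which rest on the exactly known case of $\sqrt{8/3}$-Liouville quantum gravity \cite{GP19,CC26}. Results for the free field do not automatically pass to the BRW, since the FPP exponent is not universal among log-correlated fields \cite{DZ}. Directed paths on the BRW are studied in \cite{GGN}. The proof below relies on no result from any of these papers.

\subsection{Main ideas of the proof}

We bound the expected cost, per unit of Euclidean length, of following a line segment of arbitrary position and direction. To pass from scale $r$ to scale $8r$, take a segment of length of order $Lr$, where $L$ is large. We either follow it or make a trapezoidal detour of height $4r$. The detour is longer by a fraction $O(L^{-2})$. Its top side is covered by $O(L)$ boxes of side $r$, and we take the detour exactly when the Gaussians of these boxes have a negative sum.

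This rule ignores the smaller scales, and it lowers the expected weight of \emph{every} point near the top side by the \emph{same} fraction, of order $\gamma/\sqrt L$. We therefore never need to know where the paths from smaller scales run inside their tubes, or how their weight is distributed along them. The induction hypothesis is a single inequality, with no optimization over switching strategies and no linearization of the weights. Each step multiplies the cost by at most
\[
\exp\big(O(\gamma^2)+O(L^{-2})-c\gamma/\sqrt L\,\big),
\]
and for $L$ a large multiple of $\gamma^{-2/3}$ the negative term dominates.

\medskip
\noindent\textbf{Notation.} Paths are nearest-neighbor paths in $\Z^2$. Segments are line segments in $\R^2$, and $|S|$ is the Euclidean length of $S$. For $x\in\R^2$, let $[x]\in\Z^2$ have coordinates $\lfloor x_i+\frac12\rfloor$. Constants in $O(\cdot)$ are absolute. From now on,
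\[
0<\gamma\le10^{-6},\qquad L=16\gamma^{-2/3},\qquad \theta=\gamma^{4/3}/1000 .
\]
Thus $\gamma^{2/3}\le10^{-4}$, which gives $L>10^5$ and $\theta\ge\gamma^2/10$.

\section{Preliminaries}

\subsection{Paths along a segment}

Let $S$ be a segment from $x$ to $y$, and let $r\ge1$ be a power of $2$. Define the \emph{tube}
\[
T_r(S)=\{z\in\Z^2:\operatorname{dist}(z,S)\le r\},
\]
where the distance is Euclidean, and put
\[
D_r(S)=\min\Big\{\sum_{z\in\pi}\e^{\gamma\cR^r_z}:\ \pi\text{ is a path in }T_r(S)\text{ from }[x]\text{ to }[y]\Big\}.
\]
The next lemma shows that such paths exist. Let $\pi_r(S)$ be the minimizer, with ties broken by a fixed rule. It is self-avoiding and is a function of the field $\cR^r$.

\begin{lemma}\label{lem-staircase}
There is a path in $T_1(S)$ from $[x]$ to $[y]$ that is monotone in each coordinate and has at most $\sqrt2\,|S|+3$ points.
\end{lemma}

\begin{proof}
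List the values of $[p]$ as $p$ moves along $S$. Each coordinate is monotone and changes by unit steps. If two consecutive values are diagonal neighbors, then $S$ passes through their midpoint, and we insert a common neighbor between them. The resulting path stays within distance $1/\sqrt2$ of $S$ and has $\|[x]-[y]\|_1+1\le\sqrt2\,|S|+3$ points.
\end{proof}

\subsection{A Gaussian computation}

\begin{lemma}\label{lem-tilt}
If $a_1,\dots,a_M$ are independent standard Gaussian variables and $G=a_1+\dots+a_M$, then
\[
\E\big(\e^{\gamma a_1}\one_{\{G<0\}}\big)\le \e^{\gamma^2/2}\Big(\frac12-\frac{\gamma}{3\sqrt M}\Big).
\]
\end{lemma}

\begin{proof}
Weighting by $\e^{\gamma a_1-\gamma^2/2}$ shifts the mean of $a_1$, and hence that of $G$, by $\gamma$. So the left side equals $\e^{\gamma^2/2}\Phi(-\gamma/\sqrt M)$, where $\Phi$ is the standard Gaussian distribution function. Finally, $\Phi(0)=\frac12$ and $\Phi'\ge\frac13$ on $[-\frac12,0]$.
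\end{proof}

\section{Inductive construction of light paths}

\subsection{The induction hypothesis}

We prove the following statement by induction on $k$.

\begin{proposition}\label{prop-main}
Let $r=8^k$ with $k\ge0$. Every segment $S$ with $|S|\ge Lr$ satisfies
\begin{equation}\label{eq-hypothesis}
\E D_r(S)\le 2r^{-\theta}|S| .
\end{equation}
\end{proposition}

For $k=0$ all weights equal $1$, so Lemma~\ref{lem-staircase} gives $D_1(S)\le\sqrt2\,|S|+3\le2|S|$.

\subsection{The induction step}

Assume \eqref{eq-hypothesis} for $r=8^k$, and let $S$ be a segment of length $\ell\ge8Lr$. We can cut $S$ into pieces with lengths in $[8Lr,16Lr]$. Their tubes lie in the tube of $S$, so concatenating paths shows that $D_{8r}(S)$ is at most the sum of $D_{8r}$ over the pieces. We may therefore assume that
\[
8Lr\le\ell\le16Lr .
\]

\medskip
\noindent\textbf{The two routes.} Use orthonormal coordinates in which $S_0=S$ runs from $(0,0)$ to $(\ell,0)$. Let $S_1,S_2,S_3$ be the successive sides of the polygonal line through
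\[
(0,0),\qquad(\ell/3,4r),\qquad(2\ell/3,4r),\qquad(\ell,0);
\]
see Figure~\ref{fig-detour}. Each $S_i$ has length at least $\ell/3\ge Lr$, so \eqref{eq-hypothesis} applies to it. Each lies within distance $4r$ of $S$, so $T_r(S_i)\subseteq T_{8r}(S)$. Also,
\begin{equation}\label{eq-length}
|S_1|+|S_2|+|S_3|=\frac\ell3+2\sqrt{\frac{\ell^2}9+16r^2}\le\ell+\frac{48r^2}{\ell}\le\ell\,(1+L^{-2}).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[semithick]
\fill[gray!25,rounded corners=0.3cm] (-0.3,-0.3) rectangle (12.3,0.3);
\fill[gray!25,rounded corners=0.3cm] (3.7,0.9) rectangle (8.3,1.5);
\begin{scope}[shift={(3.65,0.75)}]
\draw[step=0.3,gray,thin] (0,0) grid (4.801,0.901);
\end{scope}
\draw[thick] (0,0) -- (12,0);
\draw[thick,red] (0,0) -- (4,1.2) -- (8,1.2) -- (12,0);
\node at (6,-0.6) {$S_0=S$};
\node at (2,0.95) {$S_1$};
\node at (6,1.95) {$S_2$};
\node at (10,0.95) {$S_3$};
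\draw[<->] (12.7,0) -- (12.7,1.2) node[midway,right] {$4r$};
\end{tikzpicture}
\caption{The straight route and the detour. The tubes $T_r(S_0)$ and $T_r(S_2)$ are shaded, and the small squares are the boxes of $\mathcal B$. In general $S$ is not parallel to a lattice axis.}
\label{fig-detour}
\end{figure}

\noindent\textbf{The choice of route.} Let $\mathcal B$ be the (deterministic) set of boxes in $\BD_{3k}$ that meet $T_r(S_2)$, and let $M$ be their number. Replacing each lattice point by the unit square centered at it turns these boxes into non-overlapping squares of side $r$. All of them lie within distance $(1+\sqrt2)r<3r$ of $S_2$. Since $\operatorname{dist}(S_0,S_2)=4r$, no box of $\mathcal B$ meets $T_r(S_0)$. Comparing areas gives $Mr^2\le6r(\ell/3+6r)$, so $M\le32L+36\le36L$.

Set
\[
G=\sum_{B\in\mathcal B}a_B,\qquad A_0=\{G\ge0\},\qquad A_1=A_2=A_3=\{G<0\},
\]
and write $\pi_i=\pi_r(S_i)$. On $A_0$ we follow $\pi_0$. Otherwise we follow $\pi_1,\pi_2,\pi_3$ in turn. Both routes are admissible for $D_{8r}(S)$, so
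\begin{equation}\label{eq-routes}
D_{8r}(S)\le\sum_{i=0}^3\ \sum_{z\in\pi_i}\e^{\gamma\cR^r_z}\,Y_z\one_{A_i},
\qquad\text{where } Y_z=\prod_{j=3k}^{3k+2}\e^{\gamma a_{\BD_j(z)}} .
\end{equation}

\medskip
\noindent\textbf{The expected weight.} If $\BD_{3k}(z)\notin\mathcal B$, then $Y_z$ is independent of $G$, and $\E(Y_z\one_{A_i})=\frac12\e^{3\gamma^2/2}$ for every $i$. If $\BD_{3k}(z)\in\mathcal B$, then Lemma~\ref{lem-tilt} applies to the factor $j=3k$ of $Y_z$, and the other two factors are independent of this factor and of $G$. Hence
\[
\E\big(Y_z\one_{\{G<0\}}\big)\le\e^{3\gamma^2/2}\Big(\frac12-\frac{\gamma}{18\sqrt L}\Big).
\]
All points of $T_r(S_0)$ are of the first kind, and all points of $T_r(S_2)$ are of the second. Points of $T_r(S_1)$ and $T_r(S_3)$ may be of either kind. In every case,
\begin{equation}\label{eq-discount}
\E(Y_z\one_{A_i})\le\e^{3\gamma^2/2}p_i\quad\text{for all }z\in T_r(S_i),
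\end{equation}
where $p_0=p_1=p_3=\frac12$ and $p_2=\frac12-\frac{\gamma}{18\sqrt L}$.

The field $\cR^r$ and the paths $\pi_i$ depend only on levels below $3k$, whereas $Y_z$ and $A_i$ depend only on levels $3k$ and above. Taking expectations in \eqref{eq-routes}, and then using \eqref{eq-discount}, \eqref{eq-hypothesis} and \eqref{eq-length}, we get
\begin{align*}
\E D_{8r}(S)
&\le\sum_{i=0}^3\sum_{z\in T_r(S_i)}\E\big(\one_{\{z\in\pi_i\}}\e^{\gamma\cR^r_z}\big)\,\E(Y_z\one_{A_i})
\le\e^{3\gamma^2/2}\sum_{i=0}^3p_i\,\E D_r(S_i)\\
&\le2r^{-\theta}\e^{3\gamma^2/2}\sum_{i=0}^3p_i|S_i|
\le2r^{-\theta}\ell\cdot\e^{3\gamma^2/2}\Big(1+\frac1{2L^2}-\frac{\gamma}{54\sqrt L}\Big).
\end{align*}
Since $L=16\gamma^{-2/3}$ and $\gamma^{2/3}\le10^{-4}$, the factor multiplying $2r^{-\theta}\ell$ is at most
\[
\exp\Big(\gamma^{4/3}\Big(\frac{3}{20000}+\frac1{512}-\frac1{216}\Big)\Big)\le\e^{-\gamma^{4/3}/400}\le8^{-\theta}.
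\]
This is \eqref{eq-hypothesis} for $8r$, and Proposition~\ref{prop-main} follows. \qed

\subsection{Proof of Theorem~\ref{thm-main}}

Suppose first that $N\ge L$, and let $r$ be the largest power of $8$ with $Lr\le N$. Then $N/r<8L$. Let $S$ be the segment from $(0,N/2)$ to $(N,N/2)$. The path $\pi_r(S)$ stays at heights between $N/2-r>0$ and $N/2+r<N-1$, so it contains a crossing of $V_N$. The field $\cR^N-\cR^r$ is independent of $\cR^r$, and
\[
\E\,\e^{\gamma(\cR^N_z-\cR^r_z)}=\e^{\frac{\gamma^2}2\log_2(N/r)}\le(N/r)^{\gamma^2}\quad\text{for every }z.
\]
Proposition~\ref{prop-main} therefore gives
\begin{equation}\label{eq-final}
\E D_{\gamma,LR}(V_N)\le(N/r)^{\gamma^2}\,\E D_r(S)\le2N^{1-\theta}(N/r)^{\theta+\gamma^2}\le2(8L)^{\theta+\gamma^2}N^{1-\theta}.
\end{equation}
If $N<L$, a single row has expected weight at most $N^{1+\gamma^2}\le L^{\theta+\gamma^2}N^{1-\theta}$, so the last bound in \eqref{eq-final} still holds. Finally,
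\[
(\theta+\gamma^2)\log(8L)\le\gamma^{4/3}\cdot8L=128\gamma^{2/3}<\log\tfrac32 .
\]
Hence $\E D_{\gamma,LR}(V_N)\le3N^{1-\theta}\le3N^{1-\gamma^2/10}$. \qed

\begin{remark}\label{rem-points}
The expected FPP distance inside $V_N$ between any two of its vertices is also $O(N^{1-\theta})$. It suffices to join a vertex $u$ to $[w]$, where $w$ is the center of $[0,N-1]^2$. Let $I_j$ be the segment from $u+2^{-j}(w-u)$ to $u+2^{-j-1}(w-u)$, for $j\ge0$. Its distance from the boundary of $[0,N-1]^2$ is at least $|I_j|/\sqrt2$. If $|I_j|\ge L$, take the largest $r=8^k$ with $Lr\le|I_j|$. Then $\pi_r(I_j)$ lies in $V_N$, and as in \eqref{eq-final} its expected weight is at most
\[
3|I_j|^{1-\theta}(N/|I_j|)^{\gamma^2}\le3\cdot2^{-j/2}N^{1-\theta},
\]
which is summable in $j$. The remaining $I_j$ form a segment of length at most $\min(2L,N)$ ending at $u$. Along it, the path of Lemma~\ref{lem-staircase} has expected weight $O(\min(L,N)N^{\gamma^2})=O(L^{\theta+\gamma^2}N^{1-\theta})=O(N^{1-\theta})$.
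\end{remark}

\end{document}
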